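\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\sm}{\setminus}

\title{Twins in regular balanced graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a conjecture from [Morris, Spiga and Webb, Balanced Cayley graphs and balanced planar graphs, \textit{Discrete Mathematics}, 310, 3228--3235, 2010]: every connected vertex-transitive balanced graph is obtained from an edge or a cycle by replacing each vertex with the same number of twins.

The conjecture follows from a statement that needs no symmetry. A balanced matrix with $r$ ones in each row and $s$ ones in each column has $\lceil r/2\rceil$ identical columns or $\lceil s/2\rceil$ identical rows. This is best possible, and it extends to all degrees a theorem known for $r=s=3$. The proof rests on a decomposition theorem whose blocks keep the degrees of the original graph. We also classify the edge-transitive balanced graphs.
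\end{abstract}

\section{Introduction}
\label{sec:intro}

All graphs are finite and simple. A \emph{hole} is an induced cycle of length at least~4. A graph is \emph{balanced} if it is bipartite and the length of each of its holes is a multiple of~4. A $0/1$ matrix is \emph{balanced} if the graph that joins row $i$ to column $j$ whenever the entry $(i,j)$ is~1 is balanced.

A graph is \emph{biregular} if it is connected, bipartite, has an edge, and any two vertices on the same side have the same degree. Two vertices are \emph{twins} if they have the same neighbourhood. This is an equivalence relation, and we call its equivalence classes simply \emph{classes}.

Our main result says that regularity forces a large class.

\begin{theo}
\label{th:main}
Every biregular balanced graph has a vertex $v$ and a class that contains at least half of the neighbours of $v$.
\end{theo}

In particular, a $k$-regular balanced graph has $\lceil k/2\rceil$ vertices with the same neighbourhood. We derive Theorem~\ref{th:main} from the following decomposition theorem.

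\begin{theo}
\label{th:decomp}
If $G$ is a biregular balanced graph, then $G$ is basic, or has an edge separator, or has a proper 2-join. Moreover, the parts into which these separators divide $G$ are uniform.
\end{theo}

The definitions are in Sections~\ref{sec:basic} and~\ref{sec:separators}. Roughly, a basic graph is a subdivided bipartite graph with some twins added. An edge separator is an edge whose neighbourhood disconnects the graph, and a 2-join is a cut made of two complete bipartite graphs. A part is uniform when it can be completed, by a small marker, into a graph with the same degrees as $G$.

Following~\cite{msw}, an \emph{$(l,t)$-cycle} is obtained from $K_2$ (if $l=2$) or from the cycle of length $l$ (if $l\geq 8$ and $l$ is a multiple of~4) by replacing each vertex with $t$ twins. These graphs are balanced and vertex-transitive. Theorem~\ref{th:main} implies that there are no others, which is Conjecture~6.1 of~\cite{msw}.

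\begin{theo}
\label{th:vt}
Every connected vertex-transitive balanced graph on at least two vertices is an $(l,t)$-cycle.
\end{theo}

We now place these results among earlier work.

\subsection*{Balanced matrices}

Balanced matrices were introduced by Berge~\cite{berge}. Their packing, covering and partitioning polyhedra are integral, see~\cite{fho} and the survey~\cite{ccv}. A decomposition theorem for them is due to Conforti, Cornu\'ejols and Rao~\cite{ccr}, and it was extended to signed matrices by Conforti, Cornu\'ejols, Kapoor and Vu\v skovi\'c~\cite{cckv}. It is hard to use in inductions, because one of its separators, the extended star cutset, can be large and can cross other separators. We rely on this theorem, and show that in the biregular case these separators can be replaced by much more rigid ones.

\subsection*{Regular balanced graphs}

Morris, Spiga and Webb~\cite{msw} proved Theorem~\ref{th:vt} for Cayley graphs on abelian groups. Supported by computer searches, they made two conjectures: Theorem~\ref{th:vt} in general, and the existence of two distinct twins in every cubic balanced graph.

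The second conjecture was proved by Aboulker, Radovanovi\'c, Trotignon, Trunck and Vu\v skovi\'c~\cite{arttv}, whose paper is the closest to this one. Their result is the 3-regular case of Theorem~\ref{th:main}, and it gives the cubic case of Theorem~\ref{th:vt}. Their argument uses the fact that, when the maximum degree is at most~3, every extended star cutset yields an ordinary star cutset. They also prove that a balanced graph of minimum degree at least~3 has a hole of length~4. To our knowledge, for every $k\geq 4$, neither Theorem~\ref{th:vt} for degree $k$ nor the existence of two distinct twins in $k$-regular balanced graphs was known.

\subsection*{Attachments, markers and counting}

The plan of the proof resembles that of the study of (theta, triangle, wac)-free graphs by Martins and Trotignon~\cite{mt}. They first determine exactly how a connected set can attach to a wheel. This gives separators whose blocks, once completed by a marker path, remain in the class. They then control the decomposition by counting objects, called ears and chunks, of which every block has several and a marker accounts for only a few.

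Here the analogue of the wheel is the neighbourhood of an edge. The attachments are found by counting modulo the degree, which is a local form of the divisibility argument in~\cite[Section~4]{msw}. The markers are thickened with twins so that the blocks remain biregular. Finally, the objects that we count are the large classes. With a suitable weight, the neighbourhood of any edge accounts for at most~2, while each part of a decomposition accounts for at least~2. Hence we never need an extreme decomposition, and crossing separators cause no difficulty.

\subsection*{Outline of the paper}

Section~\ref{sec:basic} defines the weights and the basic graphs. Section~\ref{sec:separators} defines the separators and their blocks. Section~\ref{sec:known} states the results that we borrow. Section~\ref{sec:lemmas} analyses the attachments, and Section~\ref{sec:proof} proves Theorems~\ref{th:main} and~\ref{th:decomp}. Section~\ref{sec:consequences} contains the proof of Theorem~\ref{th:vt}, further consequences, and examples showing that Theorem~\ref{th:main} is sharp.

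\subsection*{Notations}

Paths are always induced, and the length of a path is its number of edges. We identify a set of vertices with the subgraph that it induces. A set is \emph{complete} to another if all edges between them are present. We write $N_X(v)=N(v)\cap X$. For an edge $uv$, we write $N(uv)=N(u)\cup N(v)$. This set contains $u$ and $v$, and it is a union of classes.

The sides of a biregular graph are denoted by $A$ and $B$, and the degrees of their vertices by $d_A$ and $d_B$. We are free to exchange the names of the sides.

The \emph{skeleton} $G^\circ$ of $G$ is the subgraph induced by one representative of each class. Mapping each vertex to its representative preserves adjacency, so $G^\circ$ is connected when $G$ is. A hole that contains two twins has length~4. Hence adding a twin to a balanced graph gives a balanced graph.

\section{Basic graphs}
\label{sec:basic}

Let $G$ be biregular. The \emph{weight} of a class $T\subseteq A$ is
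\[
w(T)=
\begin{cases}
1 & \text{if } |T|>d_B/2,\\
1/2 & \text{if } |T|=d_B/2,\\
0 & \text{if } |T|<d_B/2.
\end{cases}
\]
The weight of a class included in $B$ is defined in the same way, with $d_A$ in place of $d_B$. The weight of a union of classes is the sum of their weights. So Theorem~\ref{th:main} says that some class has positive weight.

\begin{lemma}
\label{l:weight}
Let $v$ be a vertex of a biregular graph $G$. Then $w(N(v))\leq 1$, with equality if $N(v)$ consists of at most two classes. If $N(v)$ is a single class, then $G$ is complete bipartite.
\end{lemma}

\begin{proof}
Say $v\in B$. The sizes of the classes in $N(v)$ sum to $d_B$, and the first two claims follow. If $N(v)$ is a class $T$, then every neighbour of $T$ is complete to $T$ and has degree $|T|$. So $T$ and its neighbours form a component of $G$, which is complete bipartite.
\end{proof}

In particular, $w(N(e))\leq 2$ for every edge $e$.

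A biregular graph is \emph{basic} if, for one of its sides, the neighbourhood of every vertex of that side consists of at most two classes. Equivalently, all vertices on one side of $G^\circ$ have degree at most~2. Complete bipartite graphs are basic.

\begin{lemma}
\label{l:basic}
Let $G$ be a basic balanced graph that is not complete bipartite. Then $w(G\sm N(e))\geq 2$ for every edge $e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:weight}, we may assume that the neighbourhood of each vertex of $B$ consists of exactly two classes. Let $\Gamma$ be the multigraph whose vertices are the classes included in $A$ and whose edges are the vertices of $B$, each joining the two classes in its neighbourhood. It is $d_A$-regular. A cycle of length $t\geq 3$ in $\Gamma$ gives a hole of length $2t$ in $G$, so $\Gamma$ is bipartite. Its two sides have the same size $p$, and $p\geq 2$ since $G$ is not complete bipartite. By K\H{o}nig's theorem, each edge of $\Gamma$ is in a perfect matching.

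Write $e=uv$ with $u\in A$ and $v\in B$, and take a perfect matching of $\Gamma$ that contains $v$. The neighbourhoods in $G$ of its other $p-1$ members partition $A\sm N(v)$, and each has weight~1 by Lemma~\ref{l:weight}. So $w(A\sm N(v))=p-1$, and we are done if $p\geq 3$.

Suppose that $p=2$. Let $u'$ be a vertex of the other class that is on the same side of $\Gamma$ as the class of $u$. Then $B\sm N(u)=N(u')$. Parallel edges of $\Gamma$ are twins in $G$, so $N(u')$ consists of at most two classes and has weight~1. The total is~2.
\end{proof}

\section{Separators}
\label{sec:separators}

Throughout this section, $G$ is a biregular balanced graph. Our two separators serve the same purpose, which we state first. A \emph{good block} for a set $Z\subseteq V(G)$ is a pair $(H,e)$ such that:
\begin{enumerate}
\item $H$ is a biregular balanced graph with the same degrees $d_A$, $d_B$ as $G$, and $e$ is an edge of $H$;
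\item $H$ is not complete bipartite and has fewer classes than $G$;
\item every class of $H$ disjoint from $N_H(e)$ is a class of $G$, lies on the same side in both graphs, and is included in $Z$.
\end{enumerate}
Here $N_H(e)$ is the set $N(e)$ computed in $H$. The classes in the third condition have the same weight in $G$ and in $H$.

\subsection*{Edge separator}

An edge $uv$ is an \emph{edge separator} if $G\sm N(uv)$ has at least two components. Say $u\in A$ and $v\in B$. For a component $F$ of $G\sm N(uv)$, let $X_F$ be the set of vertices of $N(u)$ that have a neighbour in $F$, and let $Y_F$ be the set of vertices of $N(v)$ that have a neighbour in $F$. Note that $v\notin X_F$ and $u\notin Y_F$. We call $F$ \emph{uniform} if $X_F$ and $Y_F$ are non-empty and
\begin{itemize}
\item every vertex of $X_F$ has exactly $|Y_F|$ neighbours in $F\cup Y_F$;
\item every vertex of $Y_F$ has exactly $|X_F|$ neighbours in $F\cup X_F$.
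\end{itemize}

The \emph{block} $G_F$ is obtained from $G[F\cup X_F\cup Y_F\cup\{u,v\}]$ by adding twins of $u$ and $v$, until there are $d_B-|Y_F|$ copies of $u$ and $d_A-|X_F|$ copies of $v$, the originals included. Both numbers are at least~1.

\begin{lemma}
\label{l:blockEdge}
If $uv$ is an edge separator and $F$ is a uniform component of $G\sm N(uv)$, then $(G_F,uv)$ is a good block for $F$.
\end{lemma}

\begin{proof}
The graph $G_F$ is connected. It is balanced because it is an induced subgraph of $G$ with twins added. The vertices of $F$ keep their neighbourhoods. A vertex of $X_F$ has degree $|Y_F|+(d_B-|Y_F|)=d_B$, and a copy of $u$ has degree $|X_F|+(d_A-|X_F|)=d_A$. The same computation applies to $Y_F$ and $v$. So $G_F$ is biregular with the right degrees. Removing the neighbourhood of $uv$ from $G_F$ leaves $F$, so $G_F$ is not complete bipartite.

Since $X_F$ and $Y_F$ are non-empty, $F$ meets both sides, so every vertex of $F$ has a neighbour in $F$. A twin in $G$ of a vertex of $F$ is outside $N(uv)$ and is adjacent to this neighbour, so it is in $F$. Thus $F$ is a union of classes of $G$, and these are exactly the classes of $G_F$ included in $F$.

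Finally, twins of $G$ that are present in $G_F$ remain twins, and the added vertices create no class. No class of $G$ that meets another component of $G\sm N(uv)$ is represented in $G_F$. Hence $G_F$ has fewer classes than $G$.
\end{proof}

\subsection*{2-join}

A \emph{2-join} of a graph is a partition $(X_1,X_2)$ of its vertices, together with disjoint non-empty sets $C_i,D_i\subseteq X_i$ for $i=1,2$, such that:
\begin{itemize}
\item $C_1$ is complete to $C_2$, $D_1$ is complete to $D_2$, and there are no other edges between $X_1$ and $X_2$;
\item for $i=1,2$, $X_i$ contains a path from $C_i$ to $D_i$, and if $|C_i|=|D_i|=1$, then $X_i$ does not induce a path.
\end{itemize}
A \emph{proper 2-join} of $G$ is obtained from a 2-join of $G^\circ$ by replacing each vertex with its class. We keep the same names for the six sets. Each of $C_1,C_2,D_1,D_2$ is included in one side of $G$. A \emph{rung} of $X_i$ is a path in $X_i$ from $C_i$ to $D_i$ with no internal vertex in $C_i\cup D_i$. Both parts have a rung, so each of the four sets $C_1,C_2,D_1,D_2$ contains a vertex with a neighbour in its own part.

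Name the sides so that $C_2\subseteq B$. By the last remark, $|C_1|<d_B$ and $|C_2|<d_A$. So the following numbers are positive:
\[
n_{-1}=n_3=|C_1|,\quad n_0=n_4=|C_2|,\quad n_1=d_B-|C_1|,\quad n_2=d_A-|C_2|.
\]
We call $X_2$ \emph{uniform} if there is $j\in\{0,1,2,3\}$ such that
\[
|D_2|=n_j,\qquad |D_1|=n_{j+1},
\]
and $X_2$ has a rung whose length is congruent to $j$ modulo~4. Uniformity of $X_1$ is defined symmetrically.

When $X_2$ is uniform, the \emph{block} $G_1$ is obtained from $G[X_1]$ by adding disjoint stable sets $L_0,\dots,L_j$ with $|L_i|=n_i$. We make $L_i$ complete to $L_{i+1}$ for $0\leq i<j$, $L_0$ complete to $C_1$, and $L_j$ complete to $D_1$. The union of the sets $L_i$ is the \emph{marker}. Note that when $j=0$, the marker is a single set, complete to $C_1\cup D_1$.

\begin{lemma}
\label{l:blockJoin}
If $(X_1,X_2)$ is a proper 2-join and $X_2$ is uniform, then $G_1$ has an edge $e$ such that $(G_1,e)$ is a good block for $X_1$.
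\end{lemma}

\begin{proof}
Let $P=p_0\dots p_\ell$ be a rung of $X_2$ with $p_0\in C_2$ and $\ell\equiv j \pmod 4$. So $\ell\geq j$. Choose $m_i\in L_i$ for each $i$.

The graph $G_1$ is connected. Since $j$ and $\ell$ have the same parity, it is bipartite, with $L_i$ on side $B$ for even $i$ and on side $A$ for odd $i$. The vertices of $X_1$ keep their degrees, because $n_0=|C_2|$ and $n_j=|D_2|$. A vertex of $L_i$ has degree $n_{i-1}+n_{i+1}$, which is $d_B$ for even $i$ and $d_A$ for odd $i$. So $G_1$ is biregular with the right degrees.

To check that $G_1$ is balanced, it is enough to consider a hole $H$ in $X_1\cup\{m_0,\dots,m_j\}$, since the other vertices are twins of the $m_i$. We turn $H$ into a hole of $G$ with the same length modulo~4. Suppose first that $j\geq 1$. If $H$ uses an edge of the path $m_0\dots m_j$, then it uses the whole path, and has exactly one vertex in each of $C_1$ and $D_1$. We replace the path with $P$. Otherwise, $H$ meets the marker in a subset of $\{m_0,m_j\}$, and we replace $m_0$ with $p_0$ and $m_j$ with $p_\ell$. If both are in $H$, then $j\geq 2$, so $p_0$ and $p_\ell$ are non-adjacent as required. Suppose now that $j=0$ and $m_0\in H$. Then $H$ has exactly two vertices in $C_1\cup D_1$. We replace $m_0$ with $p_0$ if both are in $C_1$, with $p_\ell$ if both are in $D_1$, and with $P$ otherwise. Hence $G_1$ is balanced.

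Suppose that $G_1$ is complete bipartite. Then $j\leq 1$, since for $j\geq 2$ either $L_2$ is not adjacent to $C_1$ (if $j=2$) or $L_3$ is not adjacent to $L_0$ (if $j=3$). If $j=1$, then $X_1=C_1\cup D_1$ and $C_1$ is complete to $D_1$. If $j=0$, then $X_1\cap A=C_1\cup D_1$, and this set is complete to the non-empty set $X_1\cap B$. In both cases $C_1$ and $D_1$ are single classes of $G$, and $X_1$ induces a path in $G^\circ$. This contradicts the definition of a 2-join.

Twins of $G$ in $X_1$ remain twins in $G_1$, and the marker meets at most $j+1$ classes. On the other hand, the vertices of $P$ are in distinct classes of $G$. Indeed, two vertices of a path can be twins only if they are the ends of a path of length~2, and the ends of $P$ are in $C_2$ and $D_2$. Some class of $X_2$ misses $P$, again by the definition of a 2-join. So $X_2$ contains at least $\ell+2>j+1$ classes, and $G_1$ has fewer classes than $G$.

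Let $e$ be an edge from $m_0$ to $C_1$ if $j=0$, the edge $m_0m_1$ if $j\in\{1,2\}$, and the edge $m_1m_2$ if $j=3$. In each case, the neighbourhood of $e$ in $G_1$ contains the marker, and for $j=0$ it also contains $C_1\cup D_1$. Let $z,z'$ be twins of $G_1$ outside this neighbourhood. They are in $X_1$ and have the same neighbours in $X_1$. If $j\geq 1$, their adjacency to $m_0$ and $m_j$ shows that they are both in $C_1$, both in $D_1$, or both outside $C_1\cup D_1$. If $j=0$, they are both outside $C_1\cup D_1$. So $z$ and $z'$ are twins in $G$. Since $X_1$ is a union of classes of $G$, the third condition on good blocks follows.
\end{proof}

\section{Known results}
\label{sec:known}

We need one polyhedral theorem and one structural theorem.

\begin{theo}[Berge~\cite{berge}; Fulkerson, Hoffman and Oppenheim~\cite{fho}]
\label{th:integral}
If $M$ is a balanced $0/1$ matrix, then all extreme points of the polytope $\{x : Mx=\mathbf 1,\ \mathbf 0\leq x\leq \mathbf 1\}$ are integral.
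\end{theo}

We use it through the following standard consequence.

\begin{lemma}
\label{l:colour}
In a biregular balanced graph, the vertices of $B$ can be coloured with $d_A$ colours so that every vertex of $A$ has exactly one neighbour of each colour.
\end{lemma}

\begin{proof}
Let $M$ be the matrix with rows $A$ and columns $B$. The vector with all entries $1/d_A$ is in the polytope of Theorem~\ref{th:integral}. An extreme point therefore gives a set $J\subseteq B$ in which every vertex of $A$ has exactly one neighbour. Give $J$ one colour and delete its columns. The remaining matrix is balanced and has $d_A-1$ ones in each row, so we can repeat. After $d_A$ steps every column is coloured, since no column is zero.
\end{proof}

An \emph{extended star cutset} of a connected bipartite graph is a union of three disjoint sets $U$, $W$, $R$ whose removal disconnects the graph, such that some vertex $u\in U$ is complete to $W\cup R$, $U$ is complete to $W$, and $|W|\geq 2$ whenever $|U|\geq 2$.

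\begin{theo}[\cite{cckv,ccr,cr,yannakakis}]
\label{th:known}
If a connected balanced graph has no extended star cutset and no 2-join, then all vertices on one of its sides have degree at most~2.
\end{theo}

This combines the statements collected in~\cite[Section~2]{arttv}, whose definitions we follow. By~\cite{cckv}, such a graph is strongly balanceable, is the graph $R_{10}$, or has a 6-join. The last two outcomes give a hole of length~6. By~\cite{cr}, a strongly balanceable graph is restricted balanceable or has a 1-join, and in the absence of star cutsets a 1-join forces the graph to be a hole of length~4. By~\cite{yannakakis}, a restricted balanceable graph has a cut vertex, a 2-join, or a side whose degrees are all at most~2.

\section{Lemmas}
\label{sec:lemmas}

In this section, $G$ is a biregular balanced graph, and $B$ is coloured as in Lemma~\ref{l:colour}. The first lemma describes how a component attaches to the neighbourhood of an edge.

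\begin{lemma}
\label{l:attachEdge}
For every edge $uv$ of $G$, every component $F$ of $G\sm N(uv)$ is uniform.
\end{lemma}

\begin{proof}
Say $u\in A$ and $v\in B$, and set $Y=N(v)\sm\{u\}$. For a colour $c$, let $x_c$ be the neighbour of $u$ with colour $c$. Let $Y(c,F)$ be the set of vertices of $Y$ whose neighbour of colour $c$ is in $F$. We claim that, for every component $F$ and every colour $c$,
\begin{equation}
\label{eq:flow}
|N_F(x_c)|=|Y(c,F)|.
\end{equation}
Each vertex of $F\cap A$ has exactly one neighbour of colour $c$, and this neighbour is $x_c$ or is in $F$. Each vertex of $F\cap B$ has $d_B$ neighbours, all in $F\cup Y$. So, if $F$ has $t$ vertices of colour $c$, then
\[
|F\cap A|=t\,d_B-|Y(c,F)|+|N_F(x_c)|.
\]
When $c$ is the colour of $v$, the last two terms vanish. Hence $d_B$ divides $|F\cap A|$. It follows that, for every $c$, the two sides of~\eqref{eq:flow} are congruent modulo $d_B$. Both are at most $d_B-1$, because $u$ is a neighbour of $x_c$ and of $v$ that is neither in $F$ nor in $Y$. This proves~\eqref{eq:flow}.

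Now let $x\in X_F$ have colour $c$, so $x=x_c$. We claim that
\begin{equation}
\label{eq:nonadj}
Y(c,F)=Y_F\sm N(x).
\end{equation}
The left side is clearly included in the right side. Conversely, let $y\in Y_F\sm N(x)$. The neighbour of $y$ with colour $c$ is not $x$, so it is outside $N(uv)$, in some component $F'$. By~\eqref{eq:flow} applied to $F'$, the vertex $x$ has a neighbour in $F'$. Suppose that $F'\neq F$. There are then three paths from $x$ to $y$: one with interior in $F$, one with interior in $F'$, and $xuvy$. Any two of them form a hole. The first two therefore have length $1$ modulo~4, and together they form a hole of length $2$ modulo~4, a contradiction. So $F'=F$, which proves~\eqref{eq:nonadj}.

By~\eqref{eq:flow} and~\eqref{eq:nonadj}, $x$ has exactly $|Y_F|$ neighbours in $F\cup Y_F$. In particular, if $X_F$ is non-empty, then so is $Y_F$. Colouring $A$ instead of $B$ gives the symmetric statements. Since $G$ is connected, one of $X_F$ and $Y_F$ is non-empty, so both are.
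\end{proof}

The same count applies to 2-joins. It ties the sizes of the four special sets to the length of a rung.

\begin{lemma}
\label{l:attachJoin}
Both parts of a proper 2-join of $G$ are uniform.
\end{lemma}

\begin{proof}
By symmetry, we consider $X_2$, and we name the sides so that $C_2\subseteq B$. Let $D$ be the one of $D_1,D_2$ that is included in $B$, and let $D'$ be the other. Some vertex of $D$ has a neighbour in its own part, so $0<|D'|<d_B$. Set $\delta=-|D'|$ if $D=D_2$, and $\delta=|D'|$ if $D=D_1$.

Let $Z=X_2\cap A$. All neighbours of $Z$ are in $(X_2\cap B)\cup D$. Modulo $d_B$, the number of neighbours in $Z$ of a vertex of this set is
\begin{equation}
\label{eq:residues}
-|C_1| \text{ if it is in } C_2,\qquad \delta \text{ if it is in } D,\qquad 0 \text{ otherwise.}
\end{equation}
The vertices of $C_2$ have a common neighbour, so their colours are distinct, and the same holds for $D$. Let $\alpha(c)\in\{0,1\}$ be the number of vertices of colour $c$ in $C_2$, and let $\beta(c)\in\{0,1\}$ be this number for $D$. Counting the edges between $Z$ and colour $c$ gives
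\[
|Z|\equiv-\alpha(c)\,|C_1|+\beta(c)\,\delta \pmod{d_B}.
\]
Neither $|C_1|$ nor $\delta$ is a multiple of $d_B$. So two colours agree on $\alpha$ if and only if they agree on $\beta$. Since $0<|C_2|<d_A$, the function $\alpha$ takes both values. Hence one of the following holds:
\begin{itemize}
\item $\beta=\alpha$, and then $|D|=|C_2|$ and $\delta\equiv|C_1| \pmod{d_B}$;
\item $\beta=1-\alpha$, and then $|D|=d_A-|C_2|$ and $\delta\equiv-|C_1| \pmod{d_B}$.
\end{itemize}
This leaves four cases. In each of them $|D_2|=n_j$ and $|D_1|=n_{j+1}$ for the value of $j$ shown.
\[
\begin{array}{c|c|c|c|c}
\beta & D & |D_2| & |D_1| & j\\ \hline
\alpha & D_2 & |C_2| & d_B-|C_1| & 0\\
1-\alpha & D_1 & d_B-|C_1| & d_A-|C_2| & 1\\
1-\alpha & D_2 & d_A-|C_2| & |C_1| & 2\\
\alpha & D_1 & |C_1| & |C_2| & 3
\end{array}
\]

It remains to find a rung of the right length. Choose colours $c$ and $c'$ with $\alpha(c)=1$ and $\alpha(c')=0$. Let $K$ be the subgraph induced by $Z$ and the vertices of $(X_2\cap B)\cup D$ that have colour $c$ or $c'$. It contains exactly one vertex $a$ of $C_2$, which has colour $c$. It also contains exactly one vertex $b$ of $D$, which has colour $c$ if $\beta=\alpha$ and colour $c'$ otherwise.

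Let $K_0$ be the component of $K$ that contains $a$. Every vertex of $K_0\cap Z$ has exactly one neighbour of each of the colours $c$ and $c'$ in $K_0$. If $b\notin K_0$, then by~\eqref{eq:residues}, counting with colour $c$ gives $|K_0\cap Z|\equiv-|C_1|$, and counting with colour $c'$ gives $|K_0\cap Z|\equiv 0 \pmod{d_B}$. This is impossible. So $K$ contains a path $P$ from $a$ to $b$.

The colours $c$ and $c'$ alternate on the vertices of $P\cap B$. Hence the length of $P$ is $0$ modulo~4 if $\beta=\alpha$, and $2$ modulo~4 otherwise. If $D=D_2$, then $P$ is a rung of $X_2$. If $D=D_1$, then $P\sm b$ is a rung of $X_2$, because $b$ is complete to $D_2$ and $P$ is induced. In all four cases the length of this rung is $j$ modulo~4.
\end{proof}

The last lemma allows us to apply Theorem~\ref{th:known} to the skeleton.

\begin{lemma}
\label{l:noStar}
If $G$ is not complete bipartite and has no edge separator, then $G^\circ$ has no extended star cutset.
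\end{lemma}

\begin{proof}
Let $uv$ be an edge of $G^\circ$, and let $F$ be the set of representatives of the vertices of $G\sm N(uv)$. Since $uv$ is not an edge separator, $F$ is connected or empty. Let $x\neq v$ be a neighbour of $u$ in $G^\circ$. In $G$, the vertices $x$ and $v$ have the same degree and are not twins. So $x$ has a neighbour outside $N(v)$, and therefore a neighbour in $F$. The same holds with $u$ and $v$ exchanged. Hence no set $S$ with $\{u,v\}\subseteq S\subseteq N(uv)$ disconnects $G^\circ$.

Suppose that $S=U\cup W\cup R$ is an extended star cutset of $G^\circ$, with $u\in U$ as in the definition. If $W\cup R\neq\emptyset$, choose $v$ in $W$ if possible, and in $R$ otherwise. Then $\{u,v\}\subseteq S\subseteq N(uv)$, a contradiction. So $S=\{u\}$. Let $v$ be any neighbour of $u$ in $G^\circ$. By Lemma~\ref{l:weight}, $v$ has a second neighbour in $G^\circ$. Since $G^\circ\sm\{u,v\}$ is connected, so is $G^\circ\sm\{u\}$, a contradiction.
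\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:decomp}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:decomp}]
Suppose that $G$ is not basic and has no edge separator. The skeleton $G^\circ$ is connected and balanced, and by Lemma~\ref{l:noStar} it has no extended star cutset. Each of its sides has a vertex of degree at least~3. So it has a 2-join by Theorem~\ref{th:known}, that is, $G$ has a proper 2-join. The claim about uniformity is given by Lemmas~\ref{l:attachEdge} and~\ref{l:attachJoin}.
\end{proof}

A complete bipartite graph clearly satisfies Theorem~\ref{th:main}. For all other graphs, we prove the following stronger statement.

\begin{theo}
\label{th:strong}
Let $G$ be a biregular balanced graph that is not complete bipartite. Then $w(G\sm N(e))\geq 2$ for every edge $e$ of $G$.
\end{theo}

\begin{proof}
We use induction on the number of classes. If $G$ is basic, apply Lemma~\ref{l:basic}. Otherwise, by Theorem~\ref{th:decomp}, $G$ has an edge separator $uv$ or a proper 2-join, with uniform parts. In the first case, let $Z_1$ and $Z_2$ be two components of $G\sm N(uv)$. In the second, let them be the two parts of the 2-join.

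By Lemmas~\ref{l:blockEdge} and~\ref{l:blockJoin}, each $Z_i$ has a good block $(H_i,e_i)$. By the induction hypothesis, the classes of $H_i$ outside the neighbourhood of $e_i$ have total weight at least~2. They are classes of $G$ included in $Z_i$, with the same weights. Since $Z_1$ and $Z_2$ are disjoint, $w(V(G))\geq 4$. By Lemma~\ref{l:weight}, $w(N(e))\leq 2$, and the result follows.
\end{proof}

\section{Consequences}
\label{sec:consequences}

\subsection{Vertex-transitive graphs}

\begin{proof}[Proof of Theorem~\ref{th:vt}]
Let $G$ be connected, vertex-transitive and balanced, of degree $k\geq 1$. Automorphisms permute the classes, so all classes have the same size $t$, and $G^\circ$ is regular of degree $k/t$. By Theorem~\ref{th:main}, $t\geq k/2$. Hence $G^\circ$ is $K_2$ or a cycle. If it is a cycle, its length is a multiple of~4 since $G$ is balanced, and is not~4 since distinct vertices of $G^\circ$ are not twins. So $G$ is an $(l,t)$-cycle.
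\end{proof}

As observed in~\cite{msw}, it follows that a connected vertex-transitive balanced graph of odd degree is complete bipartite.

\subsection{Edge-transitive graphs}

For a graph $H$ and integers $a,b\geq 1$, let $S_{a,b}(H)$ be obtained by subdividing each edge of $H$ once, and then replacing each original vertex with $a$ twins and each new vertex with $b$ twins. A graph is \emph{arc-transitive} if its automorphisms act transitively on the pairs made of an edge and one of its ends.

\begin{theo}
\label{th:et}
A connected graph with an edge is balanced and edge-transitive if and only if it is complete bipartite, or is $S_{a,b}(H)$ for some connected arc-transitive bipartite graph $H$ with an edge.
\end{theo}

\begin{proof}
The graphs listed are edge-transitive. They are balanced, because the holes of $S_{1,1}(H)$ are the subdivided cycles of $H$.

Conversely, let $G$ be connected, balanced and edge-transitive, and not complete bipartite. Each side of $G$ is included in one orbit of the automorphism group. So $G$ is biregular, the classes in $A$ have a common size $a$, and those in $B$ have a common size $b$. By Theorem~\ref{th:main}, we may assume that $a\geq d_B/2$. By Lemma~\ref{l:weight}, every vertex of $G^\circ$ on side $B$ then has degree exactly~2. Hence $G=S_{a,b}(H)$ for a connected regular graph $H$ of degree at least~2, and $H$ is bipartite because $G$ is balanced.

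If $H$ is a cycle, it is arc-transitive. Otherwise, the two sides of $G^\circ=S_{1,1}(H)$ have different degrees, so every automorphism of $G^\circ$ comes from one of $H$. Since $G^\circ$ is edge-transitive, $H$ is arc-transitive.
\end{proof}

\subsection{Balanced matrices}

Applying Theorem~\ref{th:main} to one component of the graph of a matrix gives the following.

\begin{cor}
\label{c:matrix}
A balanced matrix with $r\geq 1$ ones in each row and $s\geq 1$ ones in each column has $\lceil r/2\rceil$ identical columns or $\lceil s/2\rceil$ identical rows.
\end{cor}

There is also a version for matrices whose line sums are not constant.

\begin{cor}
\label{c:fractional}
Let $M$ be a balanced matrix with no two identical rows and no two identical columns. If $x$ and $y$ are positive vectors such that $Mx=\mathbf 1$ and $M^{\mathsf T}y=\mathbf 1$, then some entry of $x$ or $y$ is at least $1/2$.
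\end{cor}

\begin{proof}
Suppose that all entries are less than $1/2$. Rational solutions are dense among the solutions of a rational linear system, so we may assume that $x$ and $y$ are rational, with common denominator $k$. Replace column $j$ with $kx_j$ copies and row $i$ with $ky_i$ copies. The new matrix is balanced, all its line sums are $k$, and each row or column occurs fewer than $k/2$ times. This contradicts Corollary~\ref{c:matrix}.
\end{proof}

\subsection{Sharpness}

Let $r,s\geq 2$ and take a cycle of length~8. Replace its vertices in odd position alternately with $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$ twins, and those in even position alternately with $\lfloor r/2\rfloor$ and $\lceil r/2\rceil$ twins. The result is balanced and biregular with degrees $r$ and $s$. It shows that neither number in Corollary~\ref{c:matrix} can be increased, and every edge of it gives equality in Theorem~\ref{th:strong}.

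The large class cannot be required on a prescribed side. The graph $S_{a,1}(K_{r,r})$ is balanced and biregular with degrees $r$ and $2a$, and no two of its subdividing vertices are twins.

Constant row sums alone are not enough. The matrix whose $i$th row has its ones in columns $i,\dots,i+r-1$, for $i=1,\dots,r$, is balanced and has no two identical rows or columns. Finally, the theorem does not extend to graphs that can merely be signed to be balanced: the graph $R_{10}$ is cubic, vertex-transitive and has such a signing, but has no two distinct twins, see~\cite{arttv} for its definition.

\subsection{Open questions}

In a basic graph, some vertex has a neighbourhood made of at most two classes. We do not know whether every biregular balanced graph has such a vertex. This would imply Theorem~\ref{th:main}. Our count does not give it, because it locates the large classes but says nothing about the rest of the neighbourhoods that contain them.

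We have only shown that the blocks of a biregular balanced graph are biregular and balanced. It would be interesting to know exactly when blocks can be glued back along an edge separator without creating a hole of length $2$ modulo~4. An answer could turn Theorem~\ref{th:decomp} into a construction of all biregular balanced graphs.

\end{document}
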